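\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Li}{L^{\infty}}
\newcommand{\Lip}{{\rm Lip\,}}
\newcommand{\Q}{\mathbb{T}^{n}\times(0,\infty)}
\newcommand{\cQ}{\mathbb{T}^{n}\times[0,\infty)}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\pl}{\partial}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\diag}{{\rm diag}\,}

\begin{document}

\title[Asymptotic concavity in time for obstacle problems]
{Large-time behavior via concavity in time\\
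for degenerate viscous Hamilton--Jacobi\\
equations with an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mitake and Tran (2013) determined the large-time behavior of obstacle
problems for degenerate viscous Hamilton--Jacobi equations by the
nonlinear adjoint method. We give a short proof of their theorem based
on the maximum principle. A comparison of the solution with a faster
and a slower copy of itself shows that it becomes concave in time as
$t\to\infty$, and a bounded concave function on the line is constant.
The same argument proves convergence for the equation without obstacle.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction and Main Result}
This paper concerns the limit as $t\to\infty$ of the viscosity solution
of the obstacle problem
\begin{equation}\notag
{\rm (C)} \quad
\begin{cases}
\max\{u_t -\tr\big(A(x)D^2u\big) + H(x,Du),\, u-\psi\}=0 & \text{ in } \Q, \\
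u(x,0)=u_{0}(x) & \text{ on } \T^n,
\end{cases}
\end{equation}
on the torus $\T^n=\R^n/\Z^n$. The hypotheses on the Hamiltonian $H$,
the diffusion matrix $A$, the obstacle $\psi$ and the initial datum $u_0$
are those of Mitake and Tran \cite{MT}. For some $\theta,C>0$,
\begin{itemize}
\item[(H1)] $H\in C^2(\T^n\times\R^n)$ and $D^2_{pp}H\ge2\theta I_n$;
\item[(H2)] $|D_xH(x,p)|\le C(1+|p|^2)$ on $\T^n\times\R^n$;
\item[(H3)] $A$ is a $C^2$ map from $\T^n$ to the nonnegative definite
symmetric $n\times n$ matrices;
\item[(H4)] $\psi\in C^2(\T^n)$, $u_0\in\Lip(\T^n)$ and $u_0\le\psi$.
\end{itemize}
\smallskip

We begin with what is known for the equation without obstacle,
\begin{equation}\label{eq:HJ}
u_t-\tr\big(A(x)D^2u\big)+H(x,Du)=0 \quad \text{in} \ \Q.
\end{equation}
For $A\equiv0$, convergence results go back to Namah and Roquejoffre
\cite{NR}, Fathi \cite{F}, and Barles and Souganidis \cite{BS}; see also
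\cite{DS}. The uniformly parabolic case was treated in \cite{BS2} with the
strong maximum principle. Ley and Nguyen \cite{LN} combined the PDE
arguments of these two cases, under structural conditions on the
degeneracy of $A$. The result for general $A$ is due to Cagnetti, Gomes,
Mitake and Tran \cite{CGMT}. Their proof uses the nonlinear adjoint method
of Evans \cite{Ev}, and to our knowledge this has been the only approach
available in that generality.

Two stationary equations describe the limits of solutions of (C). One is
the ergodic problem
\[
{\rm(E)} \qquad
-\tr\big(A(x)D^2v\big)+H(x,Dv)=c_H \quad \text{in} \ \T^n,
\]
where
\begin{equation}\label{c_H}
c_H:=\inf\big\{a\in\R\mid
-\tr\big(A(x)D^2w\big)+H(x,Dw)\le a \ \text{has a subsolution on} \ \T^n\big\}.
\end{equation}
The other retains the obstacle:
\[
{\rm (EO)}\qquad
\max\{-\tr\big(A(x)D^2V\big)+H(x,DV),\, V-\psi\}=0 \quad \text{in} \ \T^n.
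\]
The following two statements are from \cite{MT}, and we prove both.

\begin{prop}\label{prop:E}
The constant $c_H$ is finite, and {\rm(E)} has a solution $v\in C(\T^n)$.
\end{prop}

\begin{thm}[Main Theorem]\label{thm:main}
Assume {\rm(H1)--(H4)}, and let $u$ solve {\rm(C)}. Then, as $t\to\infty$:\\
{\rm(i)} if $c_H>0$, then $u(\cdot,t)+c_Ht$ tends to a solution of
{\rm(E)}, uniformly on $\T^n$;\\
{\rm(ii)} if $c_H\le0$, then $u(\cdot,t)$ tends to a solution of
{\rm(EO)}, uniformly on $\T^n$.
\end{thm}

In \cite{MT}, part (i) is deduced from \cite{CGMT}. For part (ii), both
(C) and (EO) are approximated by adding viscosity and penalizing the
obstacle. The gradient and the Hessian of the difference of the two
approximate solutions are then estimated against the solution of an
adjoint equation.

Our proof works with the viscosity solution itself, and rests on one
inequality. If $u$ is bounded and Lipschitz continuous, then for small
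$\ep>0$,
\begin{equation}\label{key}
u\big(x,(1+\ep)t\big)+u\big(x,(1-\ep)t\big)-2u(x,t)
\le C\big(\ep^{5/4}t+\ep^{3/4}\big).
\end{equation}
For $\ep=h/t$ with $h$ fixed, the right side tends to $0$ as $t\to\infty$.
Hence any limit of time translates of $u$ is bounded and concave in
$t\in\R$, and so is stationary. Inequality \eqref{key} follows from one
application of the maximum principle, in which the obstacle enters in the
same way as the initial datum. No adjoint equation, added viscosity,
penalization of the obstacle or Hessian estimate is needed. We use no
result of \cite{CGMT} or \cite{MT}. The tools quoted are the basic theory
of viscosity solutions \cite{CIL} and the Lipschitz continuity of $A^{1/2}$.

Several ingredients have precedents. Tripling the space variable is the
method of Ishii and Lions \cite{IL} for proving semiconcavity. Time changes
were used in \cite{BCQ}, and for obstacle problems in \cite{BHL}, to prove
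semiconcavity in $(x,t)$ on bounded time intervals. Small changes of speed
appear in the first order theory \cite{DS}, and the plan of first showing
that $u_t$ vanishes asymptotically comes from \cite{F,BS}. What we believe
to be new is an estimate such as \eqref{key} for degenerate diffusions,
and its use for large times. Its error is $o(\ep)$ per unit time although
$A^{1/2}$ is only Lipschitz, because the uniform convexity of $H$ absorbs
the terms caused by this lack of smoothness.

\medskip
Section 2 contains the comparison principle and the Lipschitz bound. These
are standard and are proved for completeness. In Section 3 we deduce
Proposition \ref{prop:E} and Theorem \ref{thm:main} from \eqref{key}, and
then prove \eqref{key}.


\section{Preliminaries}
Functions on $\T^n$ are regarded as periodic functions on $\R^n$, and
$|S|^2:=\tr(S^TS)$ for a matrix $S$. The square root of a nonnegative
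symmetric matrix function with bounded second derivatives is Lipschitz
\cite[Theorem 5.2.3]{SV}. Thus $A=\sig\sig^T$, where $\sig:=A^{1/2}$ is
bounded and Lipschitz.

From now on we allow any $u_0\in C(\T^n)$ with $u_0\le\psi$. We also allow
$\psi\equiv+\infty$, so that \eqref{eq:HJ} is a special case of the
equation in (C); conditions on the Lipschitz constant of $\psi$ are then
void. A subsolution of the equation in (C) is an upper semicontinuous
subsolution of \eqref{eq:HJ} that lies below $\psi$. A supersolution is a
lower semicontinuous function $w$ that satisfies the supersolution
inequality for \eqref{eq:HJ} at the points where $w<\psi$. Solutions are
continuous on $\cQ$.

We use the Crandall--Ishii lemma in the following form.

\begin{lem}\label{lem:CI}
For $i=1,\dots,k$, let $w_i$ be an upper semicontinuous subsolution of
\[
\pl_tw_i-\tr\big(\sig_i(x)\sig_i(x)^TD^2w_i\big)+H_i(x,Dw_i)\le0
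\]
near $(\hat x_i,\hat t)$, where $\sig_i$ and $H_i$ are continuous. Let
$\phi$ be $C^2$ near $\hat x=(\hat x_1,\dots,\hat x_k)$, and let $g$ be
$C^1$ near $\hat t$. If $\sum_iw_i(x_i,t)-\phi(x_1,\dots,x_k)-g(t)$ has a
local maximum at $(\hat x,\hat t)$, then
\[
g'(\hat t)+\sum_{i=1}^kH_i\big(\hat x_i,D_{x_i}\phi(\hat x)\big)
\le\tr\big(S^TD^2\phi(\hat x)S\big),
\]
where $S$ is the $kn\times n$ matrix obtained by stacking
$\sig_1(\hat x_1),\dots,\sig_k(\hat x_k)$.
\end{lem}

\begin{proof}
The equations bound the time component of a parabolic superjet of $w_i$
from above whenever its other components are bounded. This is the
hypothesis of \cite[Theorem 8.3]{CIL}. For each $\eta>0$, that theorem gives
$(b_i,D_{x_i}\phi(\hat x),X_i)\in\overline{\mathcal P}^{2,+}w_i(\hat x_i,\hat t)$
with
\[
b_1+\dots+b_k=g'(\hat t),\qquad
\diag(X_1,\dots,X_k)\le D^2\phi(\hat x)+\eta\big(D^2\phi(\hat x)\big)^2.
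\]
Add the $k$ subsolution inequalities. The second order terms sum to
$\tr\big(S^T\diag(X_1,\dots,X_k)S\big)$, and letting $\eta\to0$ gives the result.
\end{proof}

The next proof uses the familiar device of multiplying the subsolution by
a factor $\mu<1$; see for instance \cite{AT}.

\begin{prop}[Comparison Principle]\label{prop:comp}
Let $u$ be a subsolution and $w$ a supersolution of the equation in
{\rm(C)}. If $u\le w$ at $t=0$, then $u\le w$ on $\cQ$.
\end{prop}

\begin{proof}
Suppose not, and fix $T,\kap>0$ such that $u-w-\kap/(T-t)$ is positive
somewhere in $\T^n\times[0,T)$. After adding one constant to $u$, $w$ and
$\psi$, we may assume that $w\ge0$ for $t\le T$. For $\mu<1$ close to $1$,
the maximum $m$ of $\mu u-w-\kap/(T-t)$ is positive. For $\del>0$, let
$(x,y,t)$ be a maximum point of
\[
\mu u(x,t)-w(y,t)-\frac{|x-y|^2}{2\del}-\frac{\kap}{T-t}.
\]
Then $|x-y|^2/\del\to0$ as $\del\to0$ by \cite[Lemma 3.1]{CIL}, and
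\[
0\le w(y,t)\le\mu u(x,t)-m\le u(x,t)-m.
\]
For small $\del$ this forces $t>0$, by semicontinuity and the initial
inequality. It also forces $w(y,t)<\psi(y)$, since $u\le\psi$.

We may therefore assume that $w$ is a supersolution of \eqref{eq:HJ} near
$(y,t)$. This is clear if $w$ is continuous. Otherwise, choose $\ell$ with
$w(y,t)<\ell<\psi(y)$, and replace $w(\cdot,s)$ by
$\min\{w(\cdot,s),\,\ell+(s-t)\max|H(\cdot,0)|\}$. The new function is such
a supersolution, and $(x,y,t)$ remains a local maximum point.

With $p:=(x-y)/\del$, Lemma \ref{lem:CI} applied to $\mu u$ and $-w$ gives
\[
\frac{\kap}{T^2}+\mu H\Big(x,\frac p\mu\Big)-H(y,p)
\le\frac{|\sig(x)-\sig(y)|^2}{\del}.
\]
By (H1), $\mu H(x,p/\mu)+(1-\mu)H(x,0)\ge H(x,p)+\theta(1-\mu)|p|^2$.
Hence, by (H2),
\[
\frac{\kap}{T^2}+\theta(1-\mu)|p|^2
\le C\Big(1-\mu+|x-y|(1+|p|^2)+\frac{|x-y|^2}{\del}\Big),
\]
where $C$ depends only on $H$ and $\sig$. This fails if we take first
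$1-\mu$ and then $\del$ small enough.
\end{proof}

Adding a nonnegative constant to a supersolution gives a supersolution.
Consequently, for any two solutions $u,\tilde u$ of the equation in (C),
\begin{equation}\label{contr}
t\mapsto\|u(\cdot,t)-\tilde u(\cdot,t)\|_{\Li(\T^n)}
\quad\text{is nonincreasing.}
\end{equation}

The spatial Lipschitz bound below is obtained as in \cite{CLP,AT}, by
giving the two viscosity inequalities slightly different weights.

\begin{prop}\label{prop:Lip}
Problem {\rm(C)} has a unique solution $u$. If $u_0\in C^2(\T^n)$, then $u$
is Lipschitz continuous on $\cQ$.
\end{prop}

\begin{proof}
Uniqueness follows from \eqref{contr}. By \eqref{contr} and the stability
of viscosity solutions, it suffices to treat $u_0\in C^2(\T^n)$, since a
continuous datum can be approximated uniformly from below by smooth ones.
Set $B:=\max|\tr(AD^2u_0)-H(\cdot,Du_0)|$. Then $u_0-Bt$ is a subsolution
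and $u_0+Bt$ is a supersolution. Perron's method \cite[Section 4]{CIL} and
Proposition \ref{prop:comp} give a solution $u$ between them. Applying
\eqref{contr} to $u$ and its time translates, we get $|u_t|\le B$.

In particular $-\tr(AD^2u)+H(x,Du)\le B$ in the viscosity sense, and so,
for every constant $\lam\ge1$,
\begin{equation}\label{weight}
u_t-\lam\,\tr\big(A(x)D^2u\big)+\lam H(x,Du)\le(\lam-1)B.
\end{equation}
Let $K$ exceed the Lipschitz constants of $u_0$ and $\psi$, and suppose
that $u(\cdot,t)$ fails to be $K$-Lipschitz for some $t$. For small
$\kap>0$, the function
\[
u(x,t)-u(y,t)-K|x-y|-\kap t^2
\]
then has a positive maximum, at some point $(x,y,t)$. There we have
$r:=|x-y|>0$, and the choice of $K$ gives $t>0$ and $u(y,t)<\psi(y)$.
Put $p:=K(x-y)/r$ and $\lam:=1+\Lam r$, with $\Lam>0$ to be chosen. We apply
Lemma \ref{lem:CI} to $u$, as a subsolution of \eqref{weight}, and to $-u$:
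\[
\lam H(x,p)-(\lam-1)B-H(y,p)
\le\frac Kr\big|\sqrt\lam\,\sig(x)-\sig(y)\big|^2
\le C(1+\Lam)^2Kr.
\]
Divide by $r$ and use (H1) and (H2) to obtain
\[
\Lam\big(\theta K^2-C(1+K)-B\big)\le C(1+K^2)+C(1+\Lam)^2K,
\]
where $C$ depends only on $H$ and $\sig$. For $\Lam=2C/\theta$, this is
false once $K$ is large enough in terms of $B$, $C$ and $\theta$.
\end{proof}


\section{Large-Time Behavior}

\subsection{Stability Result and Proof of Main Theorem}
Here is the precise form of \eqref{key}. It is proved in the next subsection.

\begin{thm}[Asymptotic Concavity in Time]\label{thm:key}
Let $u$ be a bounded solution of {\rm(C)}. Suppose that $\psi$ and all the
functions $u(\cdot,t)$, $t\ge0$, are $K$-Lipschitz. Then there are
$C,\ep_0>0$, depending only on $K$, $H$ and $A$, such that \eqref{key}
holds for all $(x,t)\in\cQ$ and $0<\ep\le\ep_0$.
\end{thm}

\begin{prop}\label{prop:conv}
If the solution $u$ of {\rm(C)} is bounded, then $u(\cdot,t)$ converges
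uniformly to a solution of {\rm(EO)} as $t\to\infty$.
\end{prop}

\begin{proof}
Assume first that $u_0\in C^2(\T^n)$. By Proposition \ref{prop:Lip} and the
Arzel\`a--Ascoli theorem, there are $t_j\to\infty$ such that $u(x,t_j+s)$
converges, locally uniformly on $\T^n\times\R$, to a bounded continuous
function $W(x,s)$. By stability, $W$ solves the equation in (C). Given
$s\in\R$ and $h>0$, use \eqref{key} with $t=t_j+s$ and $\ep=h/t$. Its right
side is $C(h^{5/4}t^{-1/4}+h^{3/4}t^{-3/4})$, so in the limit
\[
W(x,s+h)+W(x,s-h)-2W(x,s)\le0.
\]
Thus $W(x,\cdot)$ is concave and bounded on $\R$, hence constant. So
$W(x,s)=V(x)$, where $V$ solves (EO). By \eqref{contr},
$\|u(\cdot,t)-V\|_{\Li(\T^n)}$ is nonincreasing. It tends to $0$ along
$t_j$, and therefore as $t\to\infty$.

For general $u_0$, choose $u_0^k\in C^2(\T^n)$ with
$u_0-1/k\le u_0^k\le u_0$. The corresponding solutions satisfy
$|u^k-u|\le1/k$ on $\cQ$. They are therefore bounded, and $u^k(\cdot,t)$
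converges uniformly to a solution $V^k$ of (EO). It follows that $V^k$
converges uniformly to some $V$, and that $u(\cdot,t)\to V$ uniformly. By
stability, $V$ solves (EO).
\end{proof}

Replacing $H$ by $H-c$ and taking $\psi\equiv+\infty$, we obtain the
following special case:
\begin{itemize}
\item[$(\ast)$] If $U$ solves \eqref{eq:HJ} and $U+ct$ is bounded, then
$U(\cdot,t)+ct$ converges uniformly to a solution $v$ of
$-\tr(AD^2v)+H(x,Dv)=c$.
\end{itemize}

\begin{proof}[Proof of Proposition {\rm\ref{prop:E}}]
Let $U$ solve \eqref{eq:HJ} with $U(\cdot,0)=0$, and set
$M(t):=\max U(\cdot,t)$ and $m(t):=\min U(\cdot,t)$. By comparison,
\[
U(x,t)+m(s)\le U(x,t+s)\le U(x,t)+M(s),
\]
so $M$ is subadditive and $m$ is superadditive. By Proposition
\ref{prop:Lip}, $M$ and $m$ are Lipschitz and $M-m$ is bounded. Fekete's
lemma shows that $\inf_{t>0}M(t)/t$ and $\sup_{t>0}m(t)/t$ are equal to
the same finite number $-c$. Hence $m(t)\le-ct\le M(t)$, and $U+ct$ is bounded.

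Now $(\ast)$ gives a solution $v$ of (E) with $c$ in place of $c_H$, so
$c_H\le c$. Conversely, if $w$ is a subsolution for a constant $a$ as in
\eqref{c_H}, then $w-at\le U+\max w$ by comparison. Dividing by $t$ and
letting $t\to\infty$ gives $a\ge c$. Thus $c=c_H$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Let $v$ solve (E), and put $R:=\|u_0-v\|_{\Li(\T^n)}$, so that
$v-R\le u_0\le\psi$.

If $c_H\le0$, then $v-R$ is a subsolution of the equation in (C). Hence
$v-R\le u\le\psi$, and (ii) follows from Proposition \ref{prop:conv}.

If $c_H>0$, then $v-R-c_Ht$ is a subsolution and $v+R-c_Ht$ is a
supersolution. Hence $|u+c_Ht-v|\le R$. In particular there is $T_0$ such
that $u<\psi$ for $t\ge T_0$, and so $u(x,T_0+t)$ solves \eqref{eq:HJ}.
Applying $(\ast)$ to this function gives (i).
\end{proof}


\subsection{Key Estimate}

\begin{proof}[Proof of Theorem {\rm\ref{thm:key}}]
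In this proof, $C$ and $C_0$ depend only on $K$, $H$ and $A$. Let
$0<\ep\le1/2$, and set
\[
\al:=\ep^{3/4},\qquad \beta:=\ep^{5/4},\qquad
\phi(x,y,z):=\frac{|x-y|^2}{2\al}+\frac{|x+y-2z|^2}{2\beta}.
\]
For a constant $\kap>0$ to be chosen, consider on $(\R^n)^3\times[0,\infty)$
the function
\[
\Phi(x,y,z,t):=u\big(x,(1+\ep)t\big)+u\big(y,(1-\ep)t\big)-2u(z,t)
-\phi(x,y,z)-\kap t.
\]
Since $u$ is bounded and periodic, $\Phi$ attains its maximum at some point
$(x,y,z,t)$. Put
\[
q:=\frac{x-y}{\al},\qquad p:=\frac{x+y-2z}{\beta},\qquad
\rho:=|x-z|+|y-z|.
\]
Then $D_x\phi=p+q$, $D_y\phi=p-q$ and $D_z\phi=-2p$. Since $u$ is
$K$-Lipschitz in space, maximality gives $|p\pm q|\le K$, and so
$|p|,|q|\le K$. Moreover, $2(x-z)=\beta p+\al q$ and $2(y-z)=\beta p-\al q$,
whence
\begin{equation}\label{rho}
\rho\le\al|q|+K\beta\le2K\al.
\end{equation}

We claim that, for a suitable $\kap$ and all small $\ep$,
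\begin{equation}\label{claim}
t=0\quad\text{or}\quad u(z,t)=\psi(z).
\end{equation}
Suppose that $t>0$ and $u(z,t)<\psi(z)$. Then $u$ is a supersolution of
\eqref{eq:HJ} near $(z,t)$. The functions $u(x,(1\pm\ep)t)$ are subsolutions
of \eqref{eq:HJ} with $A$ and $H$ multiplied by $1\pm\ep$. Lemma
\ref{lem:CI}, applied to these two functions and to $-2u$, gives
\begin{multline}\label{main-ineq}
\kap+(1+\ep)H(x,p+q)+(1-\ep)H(y,p-q)-2H(z,p)\\
\le\frac{|S_1-S_2|^2}{\al}+\frac{|S_1+S_2-2S_3|^2}{\beta},
\end{multline}
where $S_1:=\sqrt{1+\ep}\,\sig(x)$, $S_2:=\sqrt{1-\ep}\,\sig(y)$ and
$S_3:=\sig(z)$.

On the left side, we replace $x$ and $y$ by $z$ at a cost of $C\rho$. By
(H1) and the bounds on $p$ and $q$,
\begin{gather*}
H(z,p+q)+H(z,p-q)-2H(z,p)\ge2\theta|q|^2,\\
\ep\,|H(z,p+q)-H(z,p-q)|\le C\ep|q|.
\end{gather*}
On the right side, we use that $\sig$ is bounded and Lipschitz, and that
$|\sqrt{1+\ep}+\sqrt{1-\ep}-2|\le C\ep^2$. This gives
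\[
|S_1-S_2|\le C(\ep+\rho),\qquad |S_1+S_2-2S_3|\le C(\ep^2+\rho).
\]
Since $\beta\le\al$, inequality \eqref{main-ineq} becomes
\[
\kap+2\theta|q|^2
\le C\Big(\ep|q|+\rho+\frac{\rho^2}{\beta}
+\frac{\ep^2}{\al}+\frac{\ep^4}{\beta}\Big).
\]
The last two terms in the bracket are each at most $\ep^{5/4}$. For the
others, \eqref{rho} gives
\[
\ep|q|+\rho\le2\ep^{3/4}|q|+K\ep^{5/4},\qquad
\frac{\rho^2}{\beta}\le2\ep^{1/4}|q|^2+2K^2\ep^{5/4},
\]
and $2\ep^{3/4}|q|\le\ep^{1/4}|q|^2+\ep^{5/4}$. Altogether,
\[
\kap+2\theta|q|^2\le C_0\big(\ep^{1/4}|q|^2+\ep^{5/4}\big),
\]
with $C_0>0$ independent of $\kap$ and $\ep$. Choose $\ep_0\in(0,1/2]$ with
$C_0\ep_0^{1/4}\le2\theta$. For $\ep\le\ep_0$ and $\kap:=2C_0\ep^{5/4}$, the
last inequality is impossible. This proves \eqref{claim}.

Let $f:=u_0$ if $t=0$, and $f:=\psi$ otherwise. In both cases $f$ is
$K$-Lipschitz. By \eqref{claim}, the inequality $u\le\psi$ and \eqref{rho},
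\[
\max\Phi\le f(x)+f(y)-2f(z)\le K\rho\le2K^2\ep^{3/4}.
\]
Evaluating $\Phi$ on the diagonal $x=y=z$, we conclude that on $\cQ$,
\[
u\big(x,(1+\ep)t\big)+u\big(x,(1-\ep)t\big)-2u(x,t)
\le2C_0\ep^{5/4}t+2K^2\ep^{3/4}.\qedhere
\]
\end{proof}

\begin{rem}
The proofs use less than (H1)--(H4). It is enough that $H$ be continuous,
with $H(x,p)-\theta|p|^2$ convex in $p$ and
$|H(x,p)-H(y,p)|\le C(1+|p|^2)|x-y|$, that $A=\sig\sig^T$ with $\sig$
Lipschitz, that $\psi$ be Lipschitz, and that $u_0\le\psi$ be continuous.
Also, for any solution $U$ of \eqref{eq:HJ}, the function $U+c_Ht$ is
bounded by Proposition \ref{prop:E} and comparison. So $(\ast)$ recovers the
convergence theorem \cite[Theorem 1.1]{CGMT}.
\end{rem}


\end{document}
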